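# A Short Proof of the Index Theorem for Series–Parallel Attack Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the best response of an adaptive attacker on a series–parallel attack graph. Tan, Chin and Ling (2026) showed that it is optimal always to attempt an exposed control with the largest Gittins-type index. We give a short, self-contained proof of their theorem, consisting of one induction on the number of remaining attempts and one interchange. Any two exposed controls lead to a common vertex, and the two lines of attack commute until that vertex is reached. The proof needs no superprocess theory and no integral formula for the value. It covers zero-length controls and arbitrary tie-breaking, and it does not require success probabilities to be monotone.

## 1 Introduction

Attack graphs describe how an intruder can reach a protected asset by defeating a succession of security controls. A defender who spreads a budget over these controls must anticipate an attacker who sees the outcome of each attempt and switches routes accordingly. Such an attacker has exponentially many states to plan for. On two-terminal series–parallel (SP) graphs, however, Tan, Chin and Ling (2026, Theorem 1) showed that one number per control and failure count is enough to play optimally.

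The obstacle to a proof is that routes reconverge. Two exposed controls may share their continuation, and a success on one may remove the other, so they are not independent bandit arms. The existing proof handles this by induction over the parse tree. It represents value profiles by auxiliary random thresholds, derives a product formula and a Stieltjes-integral identity at parallel nodes, verifies Whittle's condition for superprocesses, and then invokes the superprocess index theorem.

We instead compare two exposed controls directly, following each only as far as the vertex where their routes merge. Until that vertex is reached the two attacks do not interact, and once it is reached it no longer matters which of them succeeded. Its value is therefore a common factor in the comparison, and the classical interchange argument applies. We use no result from earlier work.

## 2 Related Work

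**Security Games on Attack Graphs.** Ling et al. (2026) solved the attacker's problem on parallel chains using Gittins indices. The closest work to ours is Tan, Chin and Ling (2026), henceforth TCL, to whom the SP model, the indices and the theorem are due. Theirs is the only earlier proof we know of. They also give algorithms for the defender and a hardness result for conjunctive nodes, which we do not revisit.

**Gittins Indices and Interchange Arguments.** Proving index optimality by exchanging two stretches of play goes back to Gittins and Jones (1974); see also Gittins, Glazebrook and Weber (2011). Calibration against a retirement payment is developed by Whittle (1980). Tsitsiklis (1994) gave a short inductive proof of the classical theorem, and Denardo, Park and Rothblum (2007) use pairwise comparisons in bandits that can terminate. The algebraic identity behind our interchange is standard, and TCL use it in their hardness reduction. What we add is to stop the exchanged stretches at the merge vertex, which lets this old argument handle reconvergence.

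**Branching Bandits.** Index policies remain optimal when playing an arm creates new arms (Weiss, 1988; Keller and Oldale, 2003). Recent applications include frontier exploration on forests (Choo et al., 2025) and nested search on trees (Zhang, 2026). In these models, branches never rejoin.

## 3 Adaptive Attacks on SP Attack Graphs

### 3.1 Controls

Each edge $e$ of the attack graph is a *control*. We fix the defender's allocation $\ell$ and a discount rate $\lambda>0$. An attempt on $e$ takes time $\ell_e\ge 0$, and we write $\beta_e=\exp(-\lambda\ell_e)$. After $k$ failures on $e$, the next attempt succeeds with probability $p_e(k)$, independently of everything else. After $q_e$ failures, where $1\le q_e<\infty$, the control is locked out.

TCL also assume that $p_e(k)$ is non-increasing in $k$. We need this only for the closed form of the index in Section 4.4.

### 3.2 SP Graphs and Subcomponents

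The network has source $s$ and sink $\varphi$, and is generated by
$$G ::= \mathsf{Ctrl}(e)\;\mid\;\mathsf{Series}(G_1,\dots,G_m)\;\mid\;\mathsf{Par}(G_1,\dots,G_m),$$
with each control used once. Series composition identifies the sink of each child with the source of the next. Parallel composition identifies all the sources and all the sinks. A *subcomponent* is a node of the parse tree. By construction the network is acyclic, and every subcomponent $G$ has two properties.

- **(S1)** Each control of $G$ lies on a directed path in $G$ from its source to its sink.
- **(S2)** The non-terminal vertices of $G$ meet only controls of $G$, so a directed path can enter $G$ only at its source.

A control $f$ is *downstream* of $e$ if some directed path contains $e$ and later $f$. The controls downstream of $e$ form its *forward cone*. We say that $e$ *leads to* a vertex $v$ if some directed path begins with $e$ and ends at $v$.

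### 3.3 Frontiers, Runs and Policies

A *state* $\sigma$ records the frontier of exposed controls and their failure counts. It is a set of pairs $x=(e,k)$ with $0\le k<q_e$, whose controls are distinct and none of which is downstream of another. We refer to a pair by its control when no confusion can arise. There is also a terminal winning state, denoted $\sigma_\varphi$. For $v\ne\varphi$, let $\sigma_v=\{(f,0): f\text{ leaves }v\}$.

A run starts in $\sigma_s$. Attempting $(e,k)\in\sigma$ has one of two effects.

- **Failure.** The pair becomes $(e,k+1)$, or is dropped if $k+1=q_e$.
- **Success.** The head $v$ of $e$ is *reached*. If $v=\varphi$, the attacker wins. Otherwise every control leading to $v$ is dropped, including $e$, and $\sigma_v$ is added.

This is the eager pruning of TCL expressed on the graph; Appendix A contains the routine check. A win at time $T$ pays $\exp(-\lambda T)$, and an empty frontier pays $0$. The attacker maximizes the expected payoff.

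Let $N(\sigma)$ count the unused attempts on the controls of $\sigma$ and their forward cones. Every attempt lowers $N$, and $N(\{x\})\le N(\sigma)$ for $x\in\sigma$.

## 4 Optimality of the Index Policy

### 4.1 Structure of the Frontier

The *branch* of $x\in\sigma$ is its control together with its forward cone. It contains no other control of $\sigma$, so the transition rule immediately gives the following locality property.

- **(L)** While only controls in the branch of $x$ are attempted, the part of the state in that branch evolves exactly as it would from the state $\{x\}$. The other controls of $\sigma$ keep their counts or are dropped.

Different branches may overlap, but only beyond a single vertex.

**Example 1.** Take TCL's network $\mathsf{Par}(\mathsf{Series}(A,C),\mathsf{Series}(B,\mathsf{Par}(D,E),F))$ with frontier $\{A,D,E\}$. Attacks on $D$ and $E$ do not affect each other until one succeeds. Either success reaches the tail of $F$ and leaves the same frontier $\{A,F\}$. For the pair $A,D$, the corresponding vertex is $\varphi$.

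**Lemma 1 (Merge vertex).** *Distinct $x,y\in\sigma$ lie in different children $G_x,G_y$ of a parallel node. Let $w$ be its sink. For $z\in\{x,y\}$, an attempt in $G_z$ that does not reach $w$ changes nothing outside $G_z$. All sequences of attempts in $G_x\cup G_y$ that start from $\sigma$ and end by reaching $w$ produce the same state.*

*Proof.* If the lowest common ancestor of $x$ and $y$ were a series node, (S1) would make one downstream of the other. So it is a parallel node.

A failure affects only the attempted control. Suppose a success on $e\in G_z$ reaches $v\neq w$. By (S2), the controls leaving $v$ lie in $G_z$. By (S1) and (S2), a control outside $G_z$ that leads to $v$ has $e$ downstream of it, so it is not in the current state. Hence nothing outside $G_z$ changes.

Finally, reaching $w$ either wins or drops all controls of $G_x\cup G_y$. In the latter case the new state consists of $\sigma_w$ and the elements of $\sigma$ that do not lead to $w$. ∎

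### 4.2 Indices and the Main Theorem

**Theorem 1 (Optimal index policy; TCL).** *Fix an SP network and an allocation $\ell$. There are indices $\alpha(e,k)\in[0,1]$ such that every policy that always attempts a frontier control of largest index is optimal. The index $\alpha(e,k)$ is determined by the parameters and failure count of $e$ and by the calibrated continuation profile $R_e$ of its forward cone. In particular, it does not depend on the states of sibling subcomponents.*

To define $R_e$ and the indices, allow the attacker to retire at any time for a *buyout* $\gamma\in[0,1]$, discounted in the same way as a win. Let $\Psi(\gamma;\sigma)$ be the optimal value, and let $\Psi_x(\gamma;\sigma)$ be the optimal value when $x$ must be attempted first. Then $\Psi(\gamma;\sigma_\varphi)=1$, and in every other state
$$
\begin{aligned}
\Psi(\gamma;\sigma)&=\max\bigl(\{\gamma\}\cup\{\Psi_x(\gamma;\sigma):x\in\sigma\}\bigr),\\
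\Psi_{(e,k)}(\gamma;\sigma)&=\beta_e\bigl[p_e(k)\Psi(\gamma;\sigma^+)+(1-p_e(k))\Psi(\gamma;\sigma^-)\bigr],
\end{aligned}\tag{1}
$$
where $\sigma^+$ and $\sigma^-$ are the states after success and failure. An action is *optimal* if it attains the maximum in (1). Runs are finite, so a policy that takes only optimal actions is optimal. By induction on $N$, all these functions take values in $[0,1]$ and are $1$-Lipschitz in $\gamma$.

The *calibrated continuation profile* of a control $e$ with head $v$ is $R_e(\gamma)=\Psi(\gamma;\sigma_v)$. Let $f_x(\gamma)=\Psi_x(\gamma;\{x\})$ be the value of attempting $x$ when nothing else is exposed. With the convention $f_{e,q_e}(\gamma)=\gamma$, equation (1) gives
$$
f_{e,k}(\gamma)=\beta_e\bigl[p_e(k)R_e(\gamma)+(1-p_e(k))\max\{\gamma,f_{e,k+1}(\gamma)\}\bigr].\tag{2}
$$
The function $f_x(\gamma)-\gamma$ is continuous and non-increasing. It is nonnegative at $0$ and nonpositive at $1$. We define the **index** $\alpha(x)$ as its least zero, so that
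$$
f_x(\gamma)\ge\gamma\ \text{ for }\gamma\le\alpha(x),\qquad f_x(\gamma)\le\gamma\ \text{ for }\gamma\ge\alpha(x).\tag{3}
$$

### 4.3 Proof by Interchange

We prove the following statement for all buyouts at once. Whenever we specify a particular policy, ties are broken by a fixed order on the controls.

**Proposition 1.** *Let $\sigma\neq\sigma_\varphi$ be a state and let $\theta$ be its largest index, with $\theta=0$ if $\sigma$ is empty.*

*(a) If $\gamma\ge\theta$, retiring is optimal.*

*(b) If $\gamma\le\theta$, attempting any control of index $\theta$ is optimal.*

*Proof.* We use induction on $N(\sigma)$; the empty state is trivial. The induction hypothesis applies, for every buyout, after the first attempt from $\sigma$ or from $\{z\}$ with $z\in\sigma$.

**(a)** Suppose the attacker first attempts $y\in\sigma$. By induction, it is then optimal to attempt a control of largest index while that index exceeds $\gamma$, and to retire otherwise. This never touches the other controls of $\sigma$, whose indices are at most $\gamma$, so it stays in the branch of $y$. By (L) and (3), $\Psi_y(\gamma;\sigma)\le f_y(\gamma)\le\gamma$.

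**(b)** Let $x\in\sigma$ have index $\theta$. By (L) and (3), $\Psi_x(\gamma;\sigma)\ge f_x(\gamma)\ge\gamma$. It remains to show that $\Psi_x(\gamma;\sigma)\ge\Psi_y(\gamma;\sigma)$ for every other $y\in\sigma$. If $\theta=0$, then $\gamma=0$ and both sides vanish by (a). So assume $\theta>0$, and take $G_x,G_y,w$ from Lemma 1.

For $z\in\{x,y\}$, define the *burst* of $z$ as follows.

> Attempt $z$. Then keep attempting an exposed control of largest index in the branch of $z$, as long as that index exceeds $\theta$ and $w$ has not been reached.

By Lemma 1 the burst stays in $G_z$, so the two bursts are independent. By (L), each runs in the same way from $\{z\}$, from $\sigma$, or after the other has ended without reaching $w$. Writing $t_z$ for the duration of the burst, put
$$
a_z=\mathbb E\bigl[e^{-\lambda t_z}\mathbf 1\{w\text{ is reached}\}\bigr],\qquad
b_z=\mathbb E\bigl[e^{-\lambda t_z}\mathbf 1\{w\text{ is not reached}\}\bigr].
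$$

*Calibration.* Run the burst of $z$ from $\{z\}$ with buyout $\theta$. By induction, every attempt after the first is optimal, and retiring is optimal if the burst ends without reaching $w$. If it reaches $w$, the state is $\sigma_w$, whose value is $r=\Psi(\theta;\sigma_w)\ge\theta>0$. Hence $f_z(\theta)=a_zr+b_z\theta$. Since $\alpha(y)\le\alpha(x)=\theta$, (3) gives
$$
a_xr=\theta(1-b_x),\qquad a_yr\le\theta(1-b_y).
$$
Multiplying these by $(1-b_y)/r$ and $(1-b_x)/r$, respectively, yields
$$
a_x(1-b_y)\ \ge\ a_y(1-b_x).\tag{4}
$$

*Interchange.* Return to $\sigma$ with buyout $\gamma$. Consider the policy that runs the burst of $y$, then the burst of $x$ if $w$ has not been reached, and then plays optimally.

During either burst, all exposed controls outside the active branch have index at most $\theta$. If the first burst ends without reaching $w$, then no index exceeds $\theta$, and $x$ is still exposed by Lemma 1. Thus every attempt in the bursts after the very first is on a control of largest index, and that index is at least $\theta\ge\gamma$. By induction these attempts are optimal, so the policy earns exactly $\Psi_y(\gamma;\sigma)$. The policy with the two bursts swapped begins with $x$, so it earns at most $\Psi_x(\gamma;\sigma)$.

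By Lemma 1, reaching $w$ always produces the same state; call its value $W\ge0$. If neither burst reaches $w$, both orders take the same total time and end in the same state. That event therefore contributes the same amount $K$ to both payoffs. So
$$
\Psi_y(\gamma;\sigma)=(a_y+b_ya_x)W+K,\qquad
\Psi_x(\gamma;\sigma)\ge(a_x+b_xa_y)W+K.
$$
Subtracting and using (4),
$$
\Psi_x(\gamma;\sigma)-\Psi_y(\gamma;\sigma)\ \ge\ \bigl[a_x(1-b_y)-a_y(1-b_x)\bigr]W\ \ge\ 0.\qquad ∎
$$

*Proof of Theorem 1.* Take $\gamma=0$. By Proposition 1(b), a policy that always attempts a control of largest index is optimal in the retirement problem. It retires only when the frontier is empty, so it is also optimal in the original problem. By (2), $\alpha(e,k)$ depends only on $\beta_e$, on $p_e(k),\dots,p_e(q_e-1)$, and on $R_e$, which involves only the forward cone of $e$. ∎

**Remark 1.** For $\gamma<\theta$, a control $x$ of index $\theta$ satisfies $\Psi(\gamma;\sigma)\ge f_x(\gamma)>\gamma$. So the largest index in a state is exactly its retirement threshold, and the same control is optimal for all smaller buyouts. This is TCL's statewise maximum-index property.

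### 4.4 Recovering the Compositional Formulas

Theorem 1 is now proved. We close by checking that our indices are those of TCL and that the identities behind their algorithm follow. The proofs are in Appendix B.

Let
$$c(e,k)=\frac{\beta_ep_e(k)}{1-\beta_e(1-p_e(k))},$$
with $c(e,k)=0$ when the denominator vanishes.

**Lemma 2 (Closed form).** *If $p_e(k)$ is non-increasing in $k$, then $\alpha(e,k)$ is the least solution in $[0,1]$ of $\gamma=c(e,k)R_e(\gamma)$.*

Regard a subcomponent $G$ as a network in its own right. Let $\widehat\Psi_G(\gamma)$ be the value of its initial state, and let $Q_G=\sum_{e\in G}q_e$.

**Corollary 1 (Composition rules).** *The function $\widehat\Psi_G$ is piecewise linear with at most $Q_G+1$ pieces. Away from finitely many points,*
$$\widehat\Psi_{\mathsf{Par}(G_1,\dots,G_m)}'(\gamma)=\prod_{i=1}^m\widehat\Psi_{G_i}'(\gamma).$$
*For $\gamma>0$ and $r=\widehat\Psi_{G_2}(\gamma)$, we have $\widehat\Psi_{\mathsf{Series}(G_1,G_2)}(\gamma)=r\,\widehat\Psi_{G_1}(\gamma/r)$.*

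The product rule is the analogue of Whittle's (1980) formula. Here it is a consequence of index optimality and plays no part in its proof.

## 5 Conclusion

We proved the index theorem for SP attack graphs by exchanging two bursts of play that stop at their merge vertex. The SP structure enters the argument only through Lemma 1, and monotone success probabilities are needed only for the closed form of the index.

## Appendix A: Omitted Details for the Attack Model

We check that the rule of Section 3.3 maps states to states and agrees with TCL's description of pruning on the parse tree.

**States are preserved.** Controls leaving a common vertex are never downstream of one another, by acyclicity. Suppose a success on $e$ reaches $v$. Let $f$ be a control that is not dropped, and let $g$ leave $v$. Then $g$ is not downstream of $f$, since $f$ does not lead to $v$. Nor is $f$ equal to or downstream of $g$, since $f$ is not downstream of $e$.

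**Forward cones are untouched.** Every frontier control is equal to or downstream of some control of each earlier frontier. So if a control downstream of the current frontier had been exposed earlier, it would then have been downstream of another exposed control, which is impossible. Newly exposed controls therefore have count $0$. Moreover, every frontier control has an untouched route from its head to $\varphi$. Hence pruning the subcomponents that can no longer be completed removes only locked-out controls from the frontier.

**Successes prune the same controls.** In TCL's description, a parallel node is completed by any child and a series node by its last child. A success on $e$ with head $v$ thus completes exactly the subcomponents that contain $e$ and have sink $v$. Let $H$ be the largest of them.

If $H$ is the whole network, the attacker wins. Otherwise $H$ is a non-final child of a series node. The frontier controls in $H$ are pruned and the next child is entered, which exposes $\sigma_v$. Every control of $H$ leads to $v$. Conversely, all edges entering $v$ lie in $H$. By (S1) and (S2), a control outside $H$ that leads to $v$ therefore has $e$ downstream of it, so it is not on the frontier. The two rules agree.

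## Appendix B: Omitted Proofs for Section 4.4

*Proof of Lemma 2.* Fix $\gamma$ and put $h_k=\beta_e[p_e(k)R_e(\gamma)+(1-p_e(k))\gamma]$. By (2), $f_{e,k}(\gamma)\ge h_k$, with equality if $f_{e,k+1}(\gamma)\le\gamma$. Since $R_e(\gamma)\ge\gamma$, the sequence $h_k$ is non-increasing. So if $h_k\le\gamma$, backward induction gives $f_{e,j}(\gamma)=h_j\le\gamma$ for $k\le j<q_e$. Therefore
$$
f_{e,k}(\gamma)\le\gamma\iff h_k\le\gamma\iff c(e,k)R_e(\gamma)\le\gamma .
$$
The second equivalence is a rearrangement, except when $\beta_e=1$ and $p_e(k)=0$, where both sides hold. Thus $\alpha(e,k)$ is the least $\gamma$ with $c(e,k)R_e(\gamma)\le\gamma$. Equality holds there by continuity, since $c(e,k)R_e(0)\ge0$. ∎

*Proof of Corollary 1.* The $Q_G$ indices cut $[0,1]$ into at most $Q_G+1$ intervals. Inside each, the rule "attempt a control of largest index while that index exceeds $\gamma$, then retire" is one fixed policy, and it is optimal by Proposition 1. Its payoff is affine in $\gamma$, with slope $\mathbb E[e^{-\lambda t}\mathbf 1\{\text{it retires}\}]$, where $t$ is its duration.

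At a parallel root, each forward cone lies within one child, so the indices are those of the children taken alone. The policy therefore interleaves the children's policies. It retires exactly when all of them do, and its duration is then the sum of theirs. By independence, the slopes multiply.

At a series root, reaching the sink of $G_1$ always produces the initial state of $G_2$, whose value is $r\ge\gamma>0$. Recursion (1) inside $G_1$ is then the recursion for $G_1$ alone, with the prize $1$ replaced by $r$. Dividing it by $r$ gives the formula. ∎
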